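# Noise-induced compression of bound states in the generalized Lugiato-Lefever equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solitons with oscillatory tails lock at a ladder of separations, and noise makes them hop between its rungs. Simulations of the Lugiato-Lefever equation have suggested that noise separates two solitons in reversible systems, and has no net effect when third order dispersion breaks reversibility. In this work we treat the problem rigorously for weak noise of amplitude $\varepsilon$. Starting from the stochastic field equation and a spectrally stable soliton, we derive equations of motion for any number of solitons, with error bounds that hold for exponentially long times. For a pair we prove an Eyring-Kramers law, including its prefactor. It shows that at long times noise pulls the solitons together: their distance descends the ladder as $q^{-1}\ln[1/(\varepsilon^2\ln t)]+O(1)$, where $q$ is the decay rate of the tails. The law is the same with and without reversibility. An outward drift occurs on shorter times. For weakly damped tails we find its velocity, and show that it moves the mean separation but not the median.

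## I. Introduction

Driven dissipative systems can sustain solitons, localized structures that sit on a homogeneous background. Two solitons feel each other through their tails. If the tails oscillate, the force changes sign periodically, and the pair can lock into a bound state (BS) at a discrete set of distances.

In Kerr resonators these states are described by the Lugiato-Lefever (LL) equation [1]. Third order dispersion (TOD) and fourth order dispersion (FOD) can produce long oscillatory tails. The resulting BSs, and noise-induced jumps between them, have been observed in fiber cavities [2].

The noiseless interaction is well studied. Effective potentials were obtained in [3,4], and asymptotic interaction laws, also with TOD and FOD, in [5–7]. Bengel and de Rijk proved the existence and stability of multi-solitons of the standard LL equation [8]. Rigorous theories of pulse interaction in parabolic equations are given in [9]. With noise, a collective-coordinate theory exists for one LL soliton [10]. Rigorous stochastic results cover single waves and fixed families of patterns [11,12], and Allen-Cahn kinks [13].

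The closest work is that of Parra-Rivas, Gomila, Colet and Gelens [4], who simulated soliton pairs with a noisy pump. With FOD the pairs drifted apart. The authors attributed this to the envelope of the potential and to a ratchet effect, and concluded that a separation of half the cavity eventually becomes the most probable one. With TOD they saw no net drift, and proposed that the two effects cancel. We know of no earlier derivation of the noisy dynamics of BSs from the field equation with controlled errors.

In this paper we give such a derivation and use it to determine the fate of a pair. For weak noise the long-time outcome is compression, whether or not the system is reversible. Section II introduces the model and the hypotheses on the single soliton. Section III treats the interaction, and Section IV the stochastic equations of motion (Theorem 1). Section V contains the long-time law (Theorem 2, the main result) and the earlier outward drift (Theorem 3). In Section VI we verify the hypotheses for reversible and non-reversible families of solitons. Section VII concludes.

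## II. Solitons in the generalized LL equation

On a ring of length $L$ we consider

$$dA=\big[-(1+i\theta)A+i\partial_x^2A+d_3\partial_x^3A+id_4\partial_x^4A+i|A|^2A+\rho\big]dt+\varepsilon\,\Gamma\,d\beta. \tag{1}$$

Here $d\beta$ is real space-time white noise, and $\Gamma$ is convolution with a fixed real $g\in C_c^\infty(\mathbb R)$, $g\ne0$. The model of [4] has $\varepsilon=\sqrt D$ and $g=\delta$. Some smoothing is needed in the continuum, because for $g=\delta$ even the linearized equation has no function-valued solution.

We identify $\mathbb C$ with $\mathbb R^2$ and set $\langle a,b\rangle={\rm Re}\int a\bar b\,dx$. We write $\|\cdot\|$ for the $H^1$ norm and $\|\cdot\|_2$ for the $L^2$ norm. Constants $C,c>0$ do not depend on $\varepsilon$, $L$ or the soliton positions.

Let $A_0$ be a homogeneous steady state, $I_0=|A_0|^2$, and $A=A_0+u(x-vt,t)$. The change of frame preserves the law of the noise, so

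$$du=[\mathcal L_\infty u+\mathcal N(u)]dt+\varepsilon\Gamma d\beta, \tag{2}$$

where

$$\mathcal L_\infty u=\big[-1+i(2I_0-\theta)+v\partial_x+i\partial_x^2+d_3\partial_x^3+id_4\partial_x^4\big]u+iA_0^2\bar u,$$

$$\mathcal N(u)=i\big(2A_0|u|^2+\bar A_0u^2+|u|^2u\big).$$

Our first hypothesis is that there is a stable soliton.

**(H1)** $I_0<1$, and $\mathcal L_\infty\phi+\mathcal N(\phi)=0$ for a nonzero $\phi\in H^\infty(\mathbb R)$. With $V=D\mathcal N(\phi)$, the only spectrum of $\mathcal L=\mathcal L_\infty+V$ on $L^2(\mathbb R)$ in ${\rm Re}\,\Omega\ge0$ is an algebraically simple eigenvalue $0$.

Let $\psi$ solve $\mathcal L^*\psi=0$ with $\langle\psi,\phi'\rangle=1$, and put $\sigma=\|\Gamma^*\psi\|_2$. The spatial eigenvalues are the roots of

$$(1-v\lambda-d_3\lambda^3)^2+(\lambda^2+d_4\lambda^4-\theta+2I_0)^2=I_0^2. \tag{3}$$

None is imaginary, since $I_0<1$. Our second hypothesis is that the tails oscillate.

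**(H2)** The roots with the smallest value $q$ of $|{\rm Re}\,\lambda|$ are simple and have imaginary part $\pm k$, with $k>0$.

By the standard asymptotics at a hyperbolic equilibrium [14], $\phi$, $\psi$ and their derivatives are $O(e^{-q|x|})$. Moreover, for some $q_1\in(q,3q/2]$,

$$\phi(x)=\phi^\pm(x)+O(e^{-q_1|x|})\qquad(x\to\pm\infty). \tag{4}$$

The tails $\phi^\pm=e^{\mp qx}(a_\pm\cos kx+b_\pm\sin kx)$ solve $\mathcal L_\infty\phi^\pm=0$, and they may vanish.

## III. Interaction potential and oscillatory tails

### A. Forces between neighbors

As in [5,9], we project the tail of a neighbor on $\psi$. A neighbor at distance $z$ on the right or on the left induces the velocity

$$F_R(z)=-\langle\psi,V\phi^-(\cdot-z)\rangle,\qquad F_L(z)=-\langle\psi,V\phi^+(\cdot+z)\rangle. \tag{5}$$

For an even soliton with $d_3=v=0$ we have $F_L=-F_R$. If the leading roots of (3) form a single pair, as is generic with TOD, one of the two forces vanishes. In either case we define a potential by

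$$U'=F_R-F_L,\qquad U(z)=U_0e^{-qz}\cos(kz+\vartheta). \tag{6}$$

Our last hypothesis is a nondegeneracy condition.

**(H3)** $\sigma>0$ and $U_0>0$.

We assume (H1)–(H3) until Section VI.

Fix $N$ and take positions $Y_1<\dots<Y_N$, extended by $Y_{j+N}=Y_j+L$. The gaps are $z_j=Y_{j+1}-Y_j$, and $z_{\min}$ is the smallest gap. Let $\phi_j,\psi_j$ be the $L$-periodizations of $\phi(\cdot-Y_j),\psi(\cdot-Y_j)$. Set $\Phi_Y=\sum_{j=1}^N\phi_j$ and $R=\mathcal L_\infty\Phi_Y+\mathcal N(\Phi_Y)$.

**Lemma 1.** *For $z_{\min}\ge1$,*

$$\|R\|+\|(\mathcal L_\infty+D\mathcal N(\Phi_Y))^*\psi_j\|_2\le C\sqrt L\,e^{-qz_{\min}},$$

$$-\langle\psi_j,R\rangle=F_R(z_j)+F_L(z_{j-1})+O(e^{-q_1z_{\min}}).$$

*Proof.* Unroll the ring and write $z=z_{\min}$. We use $\mathcal L_\infty\phi=-\mathcal N(\phi)$ and $\mathcal L^*\psi=0$. The two functions in the first line, and $R'$, are then bounded pointwise by

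$$C\sum_{i\ne l}e^{-q|x-Y_i|}e^{-q|x-Y_l|}\le Ce^{-qz}.$$

This gives the first line.

For the second, take $Y_j=0$. The region $|x|>z/2$ contributes $O(e^{-3qz/2})$ to $\int\psi\cdot R$. For $|x|\le z/2$ we have $R=V(\Phi_Y-\phi)+O(e^{-2q(z-|x|)})$, and this remainder also contributes $O(e^{-3qz/2})$. By (4), in the same region

$$\Phi_Y-\phi=\phi^-(x-z_j)+\phi^+(x+z_{j-1})+O(e^{-q_1(z-|x|)}).$$

Since $|\psi||V|\le Ce^{-2q|x|}$, the last term contributes $O(e^{-q_1z})$. Extending the remaining integrals to $\mathbb R$ costs $O(e^{-3qz/2})$. ∎

### B. Damping of perturbations

We remove the translation modes by setting

$$\mathcal L_Y=\mathcal L_\infty+K_Y,\qquad K_Y=D\mathcal N(\Phi_Y)-\sum_j\phi_j'\langle\psi_j,\cdot\rangle.$$

**Lemma 2.** *There are $z_0,C,\gamma>0$ such that $\|e^{s\mathcal L_Y}w\|\le Ce^{-\gamma s}\|w\|$ for all $s\ge0$, all $L$, and all $Y$ with $z_{\min}\ge z_0$.*

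*Proof.* In the variables $(u,\bar u)$, the symbol $M(\xi)$ of $\mathcal L_\infty$ is a constant matrix plus ${\rm diag}(i\omega_+,i\omega_-)$, where

$$\omega_\pm=v\xi-d_3\xi^3\mp(\xi^2-d_4\xi^4).$$

Its numerical range lies in ${\rm Re}\,\Omega\le I_0-1$. Hence, for ${\rm Re}\,\Omega\ge0$,

$$|(\Omega-M(\xi))^{-1}|\le C\big(1+\min_\pm|\Omega-i\omega_\pm(\xi)|\big)^{-1}. \tag{7}$$

The right side has boundedly many intervals of monotonicity. By Cauchy-Schwarz in Fourier series, the squared $L^2\to L^\infty$ norm of $(\Omega-\mathcal L_\infty)^{-1}$ is therefore at most

$$\frac CL+C\sum_\pm\int\frac{d\xi}{(1+|\Omega-i\omega_\pm(\xi)|)^2}. \tag{8}$$

The integral tends to zero as $|\Omega|\to\infty$, because $|\omega_\pm'|\ge|\xi|$ for large $|\xi|$.

We claim that $\|w\|_2\le C\|(\Omega-\mathcal L_Y)w\|_2$ for ${\rm Re}\,\Omega\ge0$ and large $z_{\min}$. If not, there is a sequence with $z_{\min}\to\infty$, $\|w\|_2=1$ and $f=(\Omega-\mathcal L_Y)w\to0$. Along it,

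$$w=(\Omega-\mathcal L_\infty)^{-1}(f+K_Yw),\qquad \|K_Yw\|_2\le C\sup_x|w(x)|\,e^{-q\,{\rm dist}(x,Y)/2}.$$

It suffices to show that $K_Yw\to0$ along a subsequence, since then $w\to0$.

If $|\Omega|\to\infty$, this follows from (8). If $\Omega$ converges, then $w$ is bounded in $H^2$ by (7). Along a subsequence, each $w(\cdot+Y_j)$ converges locally uniformly to some $w_\infty\in L^2(\mathbb R)$ with

$$\Omega w_\infty=\mathcal Lw_\infty-\phi'\langle\psi,w_\infty\rangle.$$

Pairing with $\psi$ gives $(\Omega+1)\langle\psi,w_\infty\rangle=0$, and then $w_\infty=0$ by (H1). So $K_Yw\to0$ again, which proves the claim.

The spectrum of $\mathcal L_Y$ is discrete, so the claim bounds its resolvent. By the Gearhart-Prüss theorem [15], a semigroup on a Hilbert space decays exponentially if the resolvent of its generator is bounded on ${\rm Re}\,\Omega\ge0$. Applied to the orthogonal sum of all the $\mathcal L_Y$, it gives uniform decay in $L^2$. The commutator $[\partial_x,K_Y]$ is uniformly bounded on $L^2$, so Duhamel's formula gives the decay in $H^1$ with a smaller $\gamma$. ∎

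## IV. Equations of motion in the presence of noise

Force and diffusion balance at the distance $z_*$ defined by $e^{-qz_*}=\varepsilon^2$. We put

$$\kappa=\min\{1/10,\;1-q/q_1\},\qquad z_\kappa=(1-\kappa/2)z_*.$$

**Theorem 1.** *Let $L\le\varepsilon^{-\kappa}$. Let $u(0)$ be smooth and within $\varepsilon$ in $H^1$ of some $\Phi_Y$ whose gaps are at least $z_\kappa+1$. There are continuous adapted positions $X_j$, with gaps $z_j$, a stopping time $\tau$, independent standard Brownian motions $B_j$, and a constant $v_1$ with the following properties.*

*(i) For $t\le\tau$, $\|u-\Phi_X\|\le C\varepsilon^{1-\kappa}$.*

*(ii) For $t\le\tau$,*

$$dX_j=\big[F_R(z_j)+F_L(z_{j-1})+\varepsilon^2(v_1+o(1))\big]dt+\varepsilon\sum_i\big(\sigma\delta_{ji}+O(\varepsilon^{1-\kappa})\big)dB_i. \tag{9}$$

*The bounds on the errors are deterministic and uniform as $\varepsilon\to0$.*

*(iii) With probability tending to one, either $\tau\ge\exp(\varepsilon^{-\kappa})$, or some gap equals $z_\kappa+o(1)$ at time $\tau$.*

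The difficulty is that terms quadratic in the field fluctuations are as large as the force. We show that they average to a velocity $\varepsilon^2v_1$ common to all solitons. The tool is a quadratic corrector, in the spirit of the perturbed test function method [16] and of the isochronal phase [12].

### A. Decomposition of the field

The solution is smooth in $x$ as long as its $H^1$ norm is finite, so Itô's formula applies in $H^1$. We write

$$u=\Phi_Y+w,\qquad\langle\psi_j,w\rangle=0\quad(j=1,\dots,N).$$

Let $\tau$ be the first time at which $\|w\|=\varepsilon^{1-\kappa}$ or a gap of $Y$ equals $z_\kappa$. Until then $e^{-qz_{\min}}\le\varepsilon^{2-\kappa}$, and the Jacobian of the constraints is

$$J_{ji}=\langle\psi_j,\phi_i'\rangle-\delta_{ji}\langle\psi_j',w\rangle=\delta_{ji}+O(\varepsilon^{1-\kappa}).$$

Thus $Y$ is locally a smooth function of $u$, and $\|w(0)\|\le C\varepsilon$. Write $dY_j=b_jdt+\varepsilon\langle\Gamma^*p_j,d\beta\rangle$ and $\sigma_j=\|\Gamma^*p_j\|_2$. With $\mathcal Q(w)=\frac12D^2\mathcal N(\Phi_Y)[w,w]$, we obtain

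$$dw=\Big[R+\mathcal L_Yw+\mathcal Q(w)+O(\|w\|^3)+\sum_i\big(b_i\phi_i'-\tfrac12\varepsilon^2\sigma_i^2\phi_i''\big)\Big]dt+\varepsilon\Lambda\,d\beta,$$

where $\Lambda=\Gamma+\sum_i\phi_i'\langle\Gamma^*p_i,\cdot\rangle$.

The martingale part of $d\langle\psi_j,w\rangle=0$ gives $\sum_iJ_{ji}p_i=-\psi_j$. Hence $p_j=-\psi_j+O(\varepsilon^{1-\kappa})$ in $L^2$. The drift part gives

$$\sum_iJ_{ji}b_i=-\langle\psi_j,R+\mathcal L_Yw+\mathcal Q(w)\rangle+O(\|w\|^3)+\varepsilon^2\Big[\tfrac12\sum_i\sigma_i^2\langle\psi_j,\phi_i''\rangle-\tfrac12\sigma_j^2\langle\psi_j'',w\rangle+\langle\psi_j',\Lambda\Gamma^*p_j\rangle\Big].$$

The last bracket equals $v_0+O(\varepsilon^{1-\kappa})$, where $v_0=-\frac12\sigma^2\langle\psi,\phi''\rangle$. By Lemma 1, $\langle\psi_j,\mathcal L_Yw\rangle=O(\varepsilon^{3-3\kappa})$. The choice of $\kappa$ makes $e^{-q_1z_{\min}}=o(\varepsilon^2)$. Writing $Q_j(w)=\langle\psi_j,\mathcal Q(w)\rangle$, we find

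$$b_j=F_R(z_j)+F_L(z_{j-1})-Q_j(w)+\varepsilon^2v_0+o(\varepsilon^2). \tag{10}$$

In particular $b_j=O(\varepsilon^{2-2\kappa})$, and

$$dw=[\mathcal L_Yw+O(\varepsilon^{2-2\kappa})]dt+\varepsilon\Lambda\,d\beta. \tag{11}$$

Put $\Pi=1-\sum_i\phi_i'\langle\psi_i,\cdot\rangle$. As a map $L^2\to H^1$, $\Pi\Gamma$ has operator norm $O(1)$ and Hilbert-Schmidt norm $O(\sqrt L)$. The difference $\Lambda-\Pi\Gamma$ has Hilbert-Schmidt norm $O(\varepsilon^{1-\kappa})$.

### B. Size of the fluctuations

Let $Q$ be a quadratic form on $H^1$ that is uniformly bounded together with its first two derivatives in $Y$. Define

$$\mathcal B(w)=\int_0^\infty Q(e^{s\mathcal L_Y}w)\,ds.$$

By Lemma 2 and Duhamel's formula, $\mathcal B$ obeys the same bounds. It also satisfies $D\mathcal B(w)[\mathcal L_Yw]=-Q(w)$. Itô's formula and (11) give

$$d\mathcal B(w)=\big[-Q(w)+\varepsilon^2\Theta+O(\varepsilon^{3-3\kappa})\big]dt+\varepsilon\langle O(\|w\|),d\beta\rangle, \tag{12}$$

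where $\Theta=\sum_m\mathcal B(\Pi\Gamma e_m)$ for an orthonormal basis $e_m$ of $L^2$. The error in the drift collects four terms:

- the remainder in (11), which contributes $O(\varepsilon^{3-3\kappa})$;
- the replacement of $\Lambda$ by $\Pi\Gamma$, $O(\varepsilon^{3-3\kappa/2})$;
- the covariation of $Y$ and $w$, $O(\varepsilon^{3-\kappa})$;
- the drift and quadratic variation of $Y$, $O(\varepsilon^{4-4\kappa})$.

First take $Q(w)=\|w\|^2$. Then $\Theta\le CL$. The generator $\mathcal L_Y$ is a bounded perturbation of a skew-adjoint operator, so $\|e^{s\mathcal L_Y}w\|\ge e^{-Cs}\|w\|$. Hence $\mathcal B(w)$ is comparable to $\|w\|^2$.

For a small constant $c_1>0$, the process $\mathcal E=\exp(c_1\mathcal B/\varepsilon^2)$ has drift at most

$$c_1\mathcal E\,\big(CL-\tfrac12\|w\|^2/\varepsilon^2\big)\le e^{C'L}.$$

By optional stopping, the probability that $\|w\|$ reaches $\varepsilon^{1-\kappa}$ by time $t\wedge\tau$ is at most

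$$(C+te^{C'L})\exp(-c\,\varepsilon^{-2\kappa}).$$

This tends to zero for $t=\exp(\varepsilon^{-\kappa})$.

### C. The noise-induced velocity

Now take $Q=Q_j$, with corresponding $\mathcal B_j$ and $\Theta_j$, and define

$$X_j=Y_j-\mathcal B_j(w).$$

Then $X-Y=O(\varepsilon^{2-2\kappa})$. With the exit estimate above, this proves (i) and (iii). By (10) and (12), the term $Q_j(w)$ cancels from the drift of $X_j$, and $-\varepsilon^2\Theta_j$ takes its place.

It remains to show that $\Theta_j$ has a limit as $z_{\min}\to\infty$, independent of $j$ and of the configuration. Take $Y_j=0$. In real components $a,b\in\{1,2\}$,

$$Q_j(w)=\int_{\mathbb R}\sum_{a,b}m_{ab}(x)w_a(x)w_b(x)\,dx.$$

Here $|m_{ab}|\le Ce^{-q|x|}$, and $m_{ab}$ converges pointwise to its one-soliton value. Parseval's identity gives

$$\Theta_j=\int_0^\infty\!\!\int_{\mathbb R}\sum_{a,b}m_{ab}(x)\langle y_a,y_b\rangle\,dx\,ds,\qquad y_a=\Gamma^*\Pi^*e^{s\mathcal L_Y^*}\delta_x^a,$$

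where $\delta_x^a\in H^{-1}$ evaluates component $a$ at $x$. Lemma 2 gives $\|y_a\|_2\le Ce^{-\gamma s}$. By dominated convergence, we only need the limit of $\langle y_a,y_b\rangle$ for fixed $x$ and $s$.

Replacing $\delta_x^a$ by a smooth bump $f$ of width $h$ changes $y_a$ by $O(\sqrt h)$, uniformly. So it suffices to treat $f$. Let $f(s)$ be its evolution on the line under $(\mathcal L-\phi'\langle\psi,\cdot\rangle)^*$, which is continuous in $H^4$. Let $\chi$ be a smooth cutoff, equal to one near $0$ and supported in $(-\frac13,\frac13)$.

The function $\chi(\cdot/z_{\min})f(s)$ solves the equation generated by $\mathcal L_Y^*$ up to an $L^2$ error that tends to zero, uniformly on bounded time intervals. By Duhamel's formula it differs from $e^{s\mathcal L_Y^*}f$ by $o(1)$ in $L^2$. The inner products therefore converge to their one-soliton values. Thus $\Theta_j\to\Theta_\infty$, and the drift is as in (9) with $v_1=v_0-\Theta_\infty$.

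Finally, the covariation matrix of $X$ per unit time is $\varepsilon^2(\sigma^2\delta_{ij}+O(\varepsilon^{1-\kappa}))$, since different $\psi_j$ overlap by $O(Le^{-qz_{\min}})$. Taking its square root and using Lévy's characterization produces the $B_j$, which we continue independently after $\tau$. This completes the proof of Theorem 1. ∎

## V. Effects of noise on bound states

We now take $N=2$, the slow time $s=\sigma^2\varepsilon^2t$, and the scaled potential $W=U/(\sigma^2\varepsilon^2)$. The velocity $v_1$ drops out of the separation, and (9) gives

$$dz_1=[-W'(z_1)+W'(L-z_1)+o(1)]ds+\sqrt{2\alpha}\,dB,\qquad\alpha=1+O(\varepsilon^{1-\kappa}). \tag{13}$$

Reversibility enters only through the values of the constants. In particular, a one-sided force still gives a gradient equation for the separation.

### A. Long times: compression of the pair

Let $d=\min(z_1,L-z_1)$ be the distance between the solitons. Let $z_n^s$ be the minima of $U$, in increasing order. The barrier on the inner side of the $n$th well is at $z_n^u=z_n^s-\pi/k$. We define

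$$r=e^{\pi q/k},\qquad H_n=\frac{|U(z_n^s)|}{\sigma^2\varepsilon^2},\qquad T_n=\frac{2\pi\,e^{(1+r)H_n}}{(q^2+k^2)\sqrt r\,|U(z_n^s)|}. \tag{14}$$

Note that $H_{n+1}=H_n/r^2$.

**Theorem 2.** *Let $L=L(\varepsilon)$ and $n=n(\varepsilon)$ satisfy*

$$2z_*\le L\le H_n\le\varepsilon^{-\kappa/2}.$$

*Start as in Theorem 1, with the two solitons at any distance in $[z_n^s,L/2]$. Fix $\eta>0$ and a sufficiently small $\zeta>0$. Let $T$ be the first time at which $d=z_n^u-\zeta$. As $\varepsilon\to0$:*

*(a) $T/T_n$ converges in law to an exponential variable of mean one.*

*(b) If $T_{n+1}^{1+\eta}\le t$ and $t/T_n\to0$, the fraction of $[0,t]$ during which $|d-z_n^s|>\zeta$ tends to zero in probability.*

*Proof.* Write $H=H_n$, $\Delta=(1+r)H$, $a=z_n^s$, $b=z_n^u-\zeta$ and $\ell=L/2$. All processes are stopped at $T\wedge\tau$. Since $b-z_\kappa\to\infty$ and $\ln T_n=o(\varepsilon^{-\kappa})$, Theorem 1(iii) shows that, with probability tending to one, $\tau$ does not intervene on times $O(T_n)$.

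The function $W/H$ is a fixed function of $z-a$. Going outward from $z_n^u$, the extrema of $W$ are $rH,\,-H,\,H/r,\,-H/r^2,\dots$ Hence

$$\max_{a\le x\le y}[W(x)-W(y)]=H/r+H/r^2=\Delta/r^2. \tag{15}$$

If $G\in C^2[b,\ell]$ and $G'(\ell)=0$, then $G(d)$ is a $C^2$ function of $z_1$. By (13) its drift is

$$\alpha\,[G''-(W'+\delta)G'],\qquad|\delta|\le\delta_0(d):=o(1)+Ce^{-q(\ell-d)}. \tag{16}$$

We used $\ell\ge z_*$ to bound $W'(L-d)$, and $(\alpha-1)W'=O(\varepsilon^{1-2\kappa})$.

To absorb the error $\delta$, we tilt the potential and set $W_\pm(z)=W(z)\pm\int_a^z\delta_0$. Then $W_\pm-W=o(H)$ on $[b,\ell]$, because $L\le H$. Also $W_\pm-W=o(1)$ at bounded distance from $a$, because $\ell-a\to\infty$.

*Time spent away from the well.* For the outer side, take a continuous $h$ with values in $[0,1]$, equal to $0$ for $z\le a+2\zeta/3$ and to $1$ for $z\ge a+\zeta$. Take a smooth $\chi$ that rises from $0$ at $a$ to $1$ at $a+\zeta/3$. Define $G$ by

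$$G'(z)=-\chi(z)\int_z^\ell h(y)\,e^{W_-(z)-W_-(y)}dy.$$

The bracket in (16) equals $h+(\delta_0+\delta)|G'|$ plus a term containing $\chi'$. On the supports of $\chi'(z)$ and $h(y)$ we have $W(z)-W(y)\le-cH$, for small $\zeta$. So the bracket is at least $h-Ce^{-cH}$. By (15), the oscillation of $G$ is at most $e^{\Delta/r^2+o(H)}$.

For the inner side, reflect $h$ and $\chi$ about $a$ and put

$$G'(z)=\chi(z)\int_b^zh(y)\,e^{W_+(z)-W_+(y)}dy.$$

The bracket equals $h+(\delta_0-\delta)G'$ plus a term containing $\chi'$, so it is again at least $h-Ce^{-cH}$. The oscillation of $G$ is at most $e^{C\zeta^2H+o(H)}$, which is below the previous bound for small $\zeta$.

Optional stopping for these two functions gives, for the stopped process,

$$\mathbb E\,\big|\{s'\le s:\ |d(s')-a|>\zeta\}\big|\le e^{\Delta/r^2+o(H)}+Cs\,e^{-cH}. \tag{17}$$

*The crossing time.* Let

$$G_\pm(z)=\int_z^\ell\!\!\int_x^\ell e^{W_\pm(x)-W_\pm(y)}\,dy\,dx.$$

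The bracket in (16) equals $1+(\delta\mp\delta_0)|G_\pm'|$. Thus $G_+(d)$ has drift at most $\alpha$, and $G_-(d)$ has drift at least $\alpha$.

On $b\le x\le y\le\ell$, the function $W(x)-W(y)$ has a unique nondegenerate maximum $\Delta$, at $(z_n^u,a)$. Outside any fixed neighborhood of that point it is at most $\Delta-cH$. At critical points $W''=-(q^2+k^2)W$. Laplace's method then gives

$$G_\pm(b)=(1+o(1))S_n,\qquad S_n=\frac{2\pi e^\Delta}{(q^2+k^2)\sqrt r\,H}=\sigma^2\varepsilon^2T_n.$$

Moreover $0\le G_\pm\le G_\pm(b)$, and $G_\pm=o(S_n)$ on $[a-\zeta,\ell]$.

Let $P(\mu)=\mathbb P(T\le\mu T_n)$. Let $\tilde P(\mu)$ be the probability that at slow time $\mu S_n$ the process has not been stopped and $d<a-\zeta$. Optional stopping for $G_+$ and $G_-$ at that time gives

$$P(\mu)=\int_0^\mu(1-P(\mu'))\,d\mu'+O(\tilde P(\mu))+o(1).$$

By (17), $\tilde P\to0$ in $L^1_{\rm loc}$. Every weak limit of $P$ therefore solves $P(\mu)=\int_0^\mu(1-P)$, and so equals $1-e^{-\mu}$. This proves (a).

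In (b), $\mathbb P(T\le t)\to0$ by (a). The slow time satisfies $s\ge e^{(1+\eta)\Delta/r^2-o(H)}$, so the right side of (17) is $o(s)$. Markov's inequality finishes the proof. ∎

In the window of part (b), $\ln t$ is comparable to $H_n$. For almost all of the time, the distance is therefore

$$d=\frac1q\ln\frac1{\varepsilon^2\ln t}+O(1). \tag{18}$$

The pair moves inward by one wavelength $2\pi/k$ each time $\ln t$ grows by a factor of about $r^2$. This holds even if it starts at $d=L/2$. The fraction of time spent near $L/2$ tends to zero.

The asymmetry of the wells pointed out in [4] is real. The outward barrier of the $n$th well is $(1+1/r)H_n$, lower than the inward barrier $(1+r)H_n$. However, the barrier for returning from the next outer well is $(1+1/r)H_n/r$, which is lower than both. Outward hops are frequent but short-lived, while inward hops are rare but last.

### B. Shorter times: the outward drift

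Let $L-2z_*\to\infty$, and start at a separation $z_*+O(1)$. We measure the envelope of the potential against the noise by

$$E(z)=\frac{U_0e^{-qz}}{\sigma^2\varepsilon^2}.$$

In the variable $y=-\ln E(z_1)$ and the time $s'=q^2s$, deleting the small terms in (13) leaves

$$dy=-W_\nu'(y)\,ds'+\sqrt2\,dB,\qquad W_\nu(y)=e^{-y}\cos(y/\nu+\vartheta'),\qquad\nu=q/k. \tag{19}$$

Only the phase $\vartheta'$ depends on $\varepsilon$. This diffusion does not explode, because $\int e^{W_\nu}$ diverges at both ends. Its drift is locally Lipschitz, so Gronwall's inequality shows that it approximates the true separation in probability on bounded intervals of $s'$.

The long tails induced by small TOD, or by small positive FOD, are weakly damped, so $\nu$ is small for them. We therefore consider (19) as $\nu\to0$. Let

$$\mathcal I(E)=\frac1{2\pi}\int_0^{2\pi}e^{E\cos\varphi}d\varphi,\qquad S(y)=\int_0^y\mathcal I(e^{-x})\,dx.$$

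**Theorem 3.** *As $\nu\to0$, the solution of (19) started at $y_0$ converges in law to $S^{-1}(S(y_0)+\sqrt2B_{s'})$. The median of the limit equals $y_0$ at all times, and its mean increases strictly. In the original units, its drift is*

$$\bar v(z)=q\,\sigma^2\varepsilon^2\,\frac{E\,\mathcal I'(E)}{\mathcal I(E)^3}>0,\qquad E=E(z). \tag{20}$$

This is a homogenization result of Lifson-Jackson type [17]. We prove it by the classical time-change method [18].

*Proof.* Let $S_\nu(y)=\int_0^ye^{W_\nu}$. Then $S_\nu(y_{s'})$ is the process $S_\nu(y_0)+\sqrt2B_u$, run with the inverse of the clock

$$s'(u)=\int l_u(S_\nu(y))\,e^{-W_\nu(y)}dy.$$

Here $l_u$ is the occupation density of that process, which is continuous and compactly supported.

Both $e^{W_\nu}$ and $e^{-W_\nu}$ are locally bounded and converge weakly to $S'$. Hence $S_\nu\to S$ locally uniformly, and $s'(u)\to\int l_u(S(y))S'(y)\,dy=u$. The clocks are monotone, so this convergence is locally uniform too, and the limit follows.

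The function $S^{-1}$ is increasing, which gives the median. It is also Lipschitz and strictly convex, which gives the mean. Itô's formula yields the drift $-S''/S'^3$, and this is (20). ∎

The outward drift thus comes from a diffusivity that grows with the distance. It has the same sign with FOD and with TOD, and no opposing envelope force appears. It vanishes for deep wells, and like $E^2$ for shallow ones. A pair that starts where $E\ll1$ shows almost no drift, whatever the symmetry. This offers an explanation of the TOD runs of [4], although we have not evaluated $E$ for those runs.

## VI. Solitons that satisfy the hypotheses

Bengel [19] (see also [8], Sec. 2) proved the following for $d_3=d_4=0$, stated here in our normalization. For fixed $\rho^2/\theta>8/\pi^2$ and all sufficiently large $\theta$, there is an even stationary soliton that satisfies (H1). The next result makes Theorems 1 and 2 unconditional for these solitons, and for non-reversible ones nearby.

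**Proposition.** *For $d_3=d_4=0$, an even stationary soliton that satisfies (H1) also satisfies (H2) and (H3). It continues to a soliton satisfying (H1)–(H3) for all small $d_4<0$ and $|d_3|\le|d_4|$. For $d_3\ne0$ the force is one-sided.*

*Proof.* For $d_3=d_4=0$, the roots of (3) obey $\lambda^2=\theta-2I_0\pm i\sqrt{1-I_0^2}$. They form a single quadruplet, so (H2) holds. It also follows that the leading tails of $\phi$ and $\psi$ do not vanish.

Since $V^*\psi=-\mathcal L_\infty^*\psi$, integration by parts shows that $F_R(z)$ is the Wronskian at $+\infty$ of the tail of $\psi$ with $\phi^-(\cdot-z)$. The Wronskian pairs the decaying solutions of $\mathcal L_\infty^*y=0$ nondegenerately with the growing solutions of $\mathcal L_\infty y=0$. The translates of $\phi^-$ span the latter, because $k\ne0$. So $U'=2F_R\not\equiv0$.

If $\sigma=0$, then ${\rm Re}\,\psi=0$, because $\hat g$ is entire. The imaginary part of $\mathcal L^*\psi=0$ then reads $({\rm Im}[(A_0+\phi)^2]-1)\,{\rm Im}\,\psi=0$. This forces $\psi=0$ for large $|x|$, and hence everywhere, which is impossible. So (H3) holds.

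Now let $-1\le d_4\le0$, $|d_3|\le|d_4|$ and $|v|\le1$. Uniformly in these parameters, $|\omega_\pm'|\ge|\xi|$ for large real $\xi$. Also $M(\xi)^{-1}=O(|\xi|^{-2})$ at infinity in any horizontal strip. For small parameters, the four perturbed roots therefore remain the ones closest to the imaginary axis. In addition, on $H^1$ with weight $\cosh(3qx/4)$, the operator $\mathcal L_\infty^{-1}$ is norm continuous in the parameters, $C^1$ in $v$, and Lipschitz in $d_3$.

We solve $\phi+\mathcal L_\infty^{-1}\mathcal N(\phi)=0$ for $(\phi,v)$, keeping fixed the pairing of $\phi$ with the unperturbed $\psi$. The linearization is Fredholm of index zero, and injective by (H1). The implicit function theorem gives a continuous family. By uniqueness, $\phi$ is even and $v=0$ when $d_3=0$, and so $v=O(d_3)$.

Estimate (8), taken on the line, excludes large eigenvalues with ${\rm Re}\,\Omega\ge0$ uniformly. For bounded $\Omega$ the resolvents converge in norm. Exactly one simple eigenvalue thus remains, and translation invariance fixes it at $0$. This is (H1).

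The identity $\psi=-(\mathcal L_\infty^*)^{-1}V^*\psi$ shows that $\psi$ is continuous in the weighted space. The tail coefficients of $\phi$ are residues of $M^{-1}\widehat{\mathcal N(\phi)}$, and $\mathcal N(\phi)=O(e^{-3q|x|/2})$, so they are continuous too. Hence $\sigma$ and the force coefficients attached to both pairs of roots stay nonzero.

Finally, consider the sum of the real parts of the roots near $q+ik$ and $-q+ik$. It is analytic in $(v,d_3,d_4)$ and vanishes for $v=d_3=0$. At $d_4=0$, the first-order shift of each root is

$$\frac{v+d_3\lambda^2}{2(\lambda^2-\theta+2I_0)},$$

whose real part is $d_3/2$. Since $v=O(d_3)$, the sum equals $d_3(1+o(1))$. For $d_3\neq0$ a single pair is therefore leading. This gives (H2), (H3) and a one-sided force. ∎

## VII. Conclusions

We have derived the stochastic motion of interacting LL solitons from the field equation, with errors controlled for exponentially long times. Field fluctuations add only a common velocity, and the separation of a pair diffuses in a damped oscillatory potential.

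For a pair we have obtained the crossing time (14) of each barrier and its exponential law. At long times the pair occupies successively tighter BSs, following (18), with or without reversibility. For weak noise this reverses the long-time picture proposed in [4]. An outward drift of the kind seen there appears on shorter times. For weakly damped tails it is given by (20) and leaves the median unchanged.

The results have three limitations. They concern weak noise with a finite correlation length, so they do not contradict the finite-time simulations of [4]. Outside the family of Section VI, and in particular at the parameters of [4], (H1)–(H3) remain assumptions about the single soliton. Finally, we follow the compression only while $H_n\le\varepsilon^{-\kappa/2}$, so the fate of the innermost BSs remains open.
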